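# Ye's Space-Time Curvature Estimate for the Ricci Flow via the Maximum Principle

Claude

*Autonomous unpublished manuscript*

## 1 Introduction

Consider the Ricci flow
$$\frac{\partial g}{\partial t}=-2Ric \tag{1.1}$$
in dimension $n\ge2$. Ye [Ye2] proved that a noncollapsed solution obeys pointwise curvature bounds wherever a local space-time integral of $|Rm|^{\frac{n+2}{2}}$ is small. This is Theorem A-1 below, the main theorem of [Ye2]. We derive it from one differential inequality for the maximum of a Bernstein quantity. The whole proof is Section 2.1. The remaining sections show that the same inequality also gives Ye's other two curvature estimates and his three global convergence theorems.

The terminology is that of [Ye1] and [Ye2]. The manifold $M$ may be incomplete and may have boundary. Balls are closed, and $d_g(x,\partial M)$ is the supremum of the radii $r$ for which $B(x,r)$ is a compact subset of the interior of $M$. A flow is *$\kappa$-noncollapsed on the scale $\rho$* if, at each time, every ball of radius $r<\rho$ on which $|Rm|\le r^{-2}$ has volume at least $\kappa r^n$.

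**Notations.** Distance, balls and their volumes at time $t$ are written $d(x,y,t)$, $B(x,r,t)$ and $V(x,r,t)$. Put $p=\frac{n+2}{2}$ and
$$J(x,r,t)=\int_{B(x,r,t)}|Rm|^p\,dvol_{g(t)},\qquad I(x,r,t)=\frac{r^n}{V(x,r,t)}\,J(x,r,t).$$
Ye's constants are $\alpha_n=\frac1{40(n-1)}$, $\epsilon_0=\frac1{168}$ and $\epsilon_1=\epsilon_0/(8\sqrt{1+2\alpha_n\epsilon_0^2})$.

In all the theorems, $g$ is a smooth solution of (1.1) on $M\times[0,T)$, with $0<T\le\infty$. In Theorems A-1, B-1 and C-1 we fix $x_0\in M$ and $r_0>0$ such that $r_0<d_{g(t)}(x_0,\partial M)$ for all $t$, and the conclusions hold for $0<t<T$. The labels are Ye's.

### Type A

These results concern the unweighted integral $J$.

**Theorem A-1.** *There are positive constants $\delta_0(n,\kappa)$ and $C_0(n,\kappa)$ for which the following holds. Suppose that $g$ is $\kappa$-noncollapsed on a scale $\rho\ge r_0$ and that*
$$\int_0^TJ(x_0,r_0,t)\,dt\le\delta_0. \tag{1.2}$$
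*Then*
$$|Rm|(x,t)\le\alpha_n\max\{t^{-1},r_0^{-2}\}\qquad\text{if } d(x_0,x,t)\le \tfrac12r_0. \tag{1.3}$$
*Moreover, with $r(t)=\epsilon_1\min\{r_0,\sqrt t\}$,*
$$|Rm|(x,t)\le C_0\max\{t^{-1},r_0^{-2}\}\Big(\int_0^tJ\big(x,\tfrac12r(t),s\big)\,ds\Big)^{1/p}\qquad\text{if } d(x_0,x,t)\le\tfrac12r(t). \tag{1.4}$$

The bound (1.3) implies Ye's, which is $|Rm|\le\alpha_nt^{-1}+(\epsilon_0r_0)^{-2}$ for $d(x_0,x,t)<\epsilon_0r_0$. The bound (1.4) is the same as his.

**Theorem A-2.** *Let $M$ be closed and $T$ finite. If $\int_0^T\int_M|Rm|^p\,dvol\,dt<\infty$, then $g(t)$ has a smooth limit metric as $t\to T$, and the flow continues past $T$.*

**Remark 1.** Ye's proof of Theorem A-1, much of which is in [Ye1], has four stages:

1. Perelman's point selection.
2. Control of distances on a backward parabolic neighborhood of the selected point.
3. A bound for the Sobolev constant on that neighborhood.
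4. Moser iteration.

Theorem A-2 also has a short blow-up proof, due to Wang [W] and extended by He [He] and Di Matteo [D]. It rests on Hamilton's compactness theorem, and so on an injectivity radius estimate and on Shi's estimates of all orders. It does not give the local bounds (1.3) and (1.4). One can also replace Ye's last two stages by Shi's local estimates, but the first two then remain.

The proof in Section 2.1 uses none of these tools. Its inputs are the evolution inequalities for $|Rm|^2$ and $|\nabla Rm|^2$ and the variation formulas for the energy of a curve. The main argument takes place on one time slice. The maximum of the Bernstein quantity can increase only if $|Rm|$ is comparable to its value at the maximum point on a ball of definite size. The integral of $|Rm|^p$ over that ball then bounds the rate of increase.

**Remark 2.** The ingredients are known.

- The combination of $|Rm|^2$ and $|\nabla Rm|^2$ is Bernstein's device, brought to the Ricci flow by Bando [B] and Shi [Sh].
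- Cutoffs built from the evolving distance come from [Lemma 8.3, P], and were used under $c/t$ curvature bounds by Chen [Ch] and Simon [Si]. Step 1 below is a variant of Perelman's computation, using Calabi's barrier [Ca].
- Differentiating a maximum is Hamilton's trick [H2].
- Weighted suprema are standard in $\epsilon$-regularity, as in [CS].
- Derivative bounds are often used to turn a large value of curvature into a large integral; see [HS] for mean curvature flow. An integral inequality of Gronwall type for $\sup|Rm|$ is obtained in [He] by compactness.

I have not found the differential inequality (2.3), or this proof of Theorem A-1, in the literature.

### Type B

Here a volume ratio takes the place of noncollapsing.

**Theorem B-1.** *There are positive constants $\delta_0(n)$ and $C_0(n)$ for which the following holds. Suppose that*
$$\int_0^T\sup_{x\in B(x_0,r_0/2,t)}I(x,r,t)\,dt\le\delta_0\qquad\text{for each } 0<r\le\tfrac12r_0. \tag{1.5}$$
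*Then*
$$|Rm|(x,t)\le\alpha_n\max\{t^{-1},16r_0^{-2}\}\qquad\text{if } d(x_0,x,t)\le\tfrac18r_0. \tag{1.6}$$
*Moreover, with $r(t)=\epsilon_1\min\{r_0,\sqrt t\}$,*
$$|Rm|(x,t)\le C_0\,r(t)^{-2}\Big(\int_0^tI\big(x,\tfrac19r(t),s\big)\,ds\Big)^{1/p}\qquad\text{if } d(x_0,x,t)\le\tfrac12r(t). \tag{1.7}$$

**Theorem B-2.** *Let $M$ be closed, $T$ finite, $r_0>0$ and $0<\mu\le1$. Let $h(t)$ be the supremum of $I(x,r,t)$ over $x\in M$ and $0<r\le\min\{r_0,\mu\,diam_{g(t)}M\}$. If $\int_0^Th\,dt<\infty$, then the conclusion of Theorem A-2 holds.*

### Type C

Under a lower Ricci bound, a single center and radius suffice.

**Theorem C-1.** *There are positive constants $\delta_0(n)$ and $C_0(n)$ for which the following holds. Suppose that $Ric\ge-(n-1)r_0^{-2}g$ on $B(x_0,r_0,t)$ for all $t$, and that $\int_0^TI(x_0,r_0,t)\,dt\le\delta_0$. Set $r(t)=\epsilon_1\min\{\frac12r_0,\sqrt t\}$. Then (1.6) and (1.7) hold, and*
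$$|Rm|(x,t)\le C_0\,r(t)^{-2}\Big(\int_0^tI(x_0,r_0,s)\,ds\Big)^{1/p}\qquad\text{if } d(x_0,x,t)\le\tfrac12r(t). \tag{1.8}$$

**Theorem C-2.** *Let $M$ be closed and $T$ finite. Suppose that, for some $r_0>0$, we have $Ric\ge-(n-1)r_0^{-2}g$ everywhere and $\sup_x\int_0^TI(x,r_0,t)\,dt<\infty$. Then the conclusion of Theorem A-2 holds.*

**Remark 3.** Theorems B-1 and C-1 imply the statements in [Ye2], and do not need the hypothesis $r_0\le diam_{g(t)}M$ made there. We do not treat Ye's local convergence results A-3, B-3 and C-3, or his extensions to modified flows.

## 2 Curvature Estimates

### 2.1 Type A

Write $\Box=\partial_t-\Delta$. We use the bound $|Ric(X,X)|\le(n-1)|Rm||X|^2$ and the standard evolution inequalities [Section 13, H1]
$$\Box|S|^2\le-2|\nabla S|^2+c\,|Rm|\,|S|^2\qquad\text{for } S=Rm \text{ and } S=\nabla Rm, \tag{2.1}$$
where $c=c(n)>0$. Set
$$A=c+24n+577,\qquad K=\tfrac p2(2A)^p(16A)^n.$$

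**Proposition 2.1.** *Let $g$ be a Ricci flow on $M\times[t_0-\tau,t_0]$, where $0<\tau\le r^2$ and $r<d_{g(t)}(x_0,\partial M)$ for all $t$. Call a ball $B=B(y,b,t)$ admissible if $b<r$, $B\subset B(x_0,r,t)$, and $|Rm|\le b^{-2}$ on $B$. Let $m\ge0$ be an integrable function of time such that*
$$b^n\min_B|Rm|^p\le m(t)\qquad\text{for every admissible ball } B=B(y,b,t). \tag{2.2}$$
*If $\Theta:=K\int_{t_0-\tau}^{t_0}m\,dt<1$, then $|Rm|\le2\tau^{-1}\Theta^{1/p}$ on $B(x_0,\frac12r,t_0)$.*

*Proof.* The statement is invariant under parabolic rescaling. So let $r=1$, and let the time interval be $[0,\tau]$ with $\tau\le1$. Write $u=|Rm|$, $v=|\nabla Rm|$ and $d=d(x_0,\cdot,t)$, and define
$$w=\sqrt t\,(1-d^2)_+,\qquad F=Aw^4u^2+w^6v^2,\qquad Y(t)=\max_MF(\cdot,t).$$
On each time slice, $w$ is $2$-Lipschitz.

For times near any given $t_1$, the unit balls about $x_0$ stay inside a compact ball $B(x_0,r',t_1)$ with $r'>1$. On that ball $g(t)\le e^{C|t-s|}g(s)$. Hence $\min\{d,1\}$ is Lipschitz in time, uniformly in space. It follows that $Y$ is Lipschitz, and clearly $Y(0)=0$.

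We shall prove that
$$\frac{d}{dt}Y^{p/2}\le Km(t) \tag{2.3}$$
at each $t\in(0,\tau)$ where $Y$ is differentiable and $Y(t)\le1$. This suffices. Since $\Theta<1$, integrating (2.3) shows that $Y$ never reaches $1$ and that $Y(\tau)^{p/2}\le\Theta$. Finally, $w^2u\le\sqrt Y$, and $w^2\ge\tau/2$ on $B(x_0,\frac12,\tau)$.

Fix such a time $t$. We may assume $Y'(t)>0$, and then $Y(t)>0$. Let $x$ be a maximum point of $F(\cdot,t)$, so that $w(x,t)>0$. Everywhere at time $t$ we have
$$w^2u\le1,\qquad w^3v\le\sqrt Y. \tag{2.4}$$

**Step 1. A smooth barrier for $w$.** In this step $d=d(x_0,x,t)<1$. Let $\gamma:[0,1]\to M$ be a minimizing $g(t)$-geodesic from $x_0$ to $x$. For $z=\exp_xX$ near $x$, extend $X$ to a parallel field $X(\sigma)$ along $\gamma$, and put $\gamma_z(\sigma)=\exp_{\gamma(\sigma)}(\sigma X(\sigma))$. All of this is done with $g(t)$. The energy
$$E(z,s)=\int_0^1|\dot\gamma_z|^2_{g(s)}\,d\sigma$$
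is smooth near $(x,t)$. It satisfies $E(z,s)\ge d(x_0,z,s)^2$, with equality at $(x,t)$. The first and second variation formulas and (1.1) give, at $(x,t)$,
$$|\nabla E|=2d,\qquad \Delta E=2n-2\int_0^1\sigma^2Ric(\dot\gamma,\dot\gamma)\,d\sigma,\qquad \partial_sE=-2\int_0^1Ric(\dot\gamma,\dot\gamma)\,d\sigma. \tag{2.5}$$
The point $\gamma(\sigma)$ lies at distance $\sigma d$ from $x_0$. By (2.4) and the inequality $1-\sigma^2d^2\ge\max\{1-\sigma^2,1-d^2\}$,
$$(1-\sigma^2)Ric(\dot\gamma,\dot\gamma)\le\frac{(n-1)(1-\sigma^2)}{t\,(1-\sigma^2d^2)^2}\le\frac{n-1}{t\,(1-d^2)}.$$
Set $\tilde w=\sqrt s\,(1-E)$. Near $(x,t)$ we have $0<\tilde w\le w$. At $(x,t)$ we have $\tilde w=w$, $|\nabla\tilde w|\le2$, and
$$w\,\Box\tilde w=\tfrac12(1-d^2)^2+t(1-d^2)\Big(2n+2\int_0^1(1-\sigma^2)Ric(\dot\gamma,\dot\gamma)\,d\sigma\Big)\le4n. \tag{2.6}$$

**Step 2. The maximum principle.** Let $(S,k)$ be $(Rm,4)$ or $(\nabla Rm,6)$. By (2.1), (2.4) and (2.6), at $(x,t)$,
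$$\begin{aligned}\Box(\tilde w^k|S|^2)&\le-2w^k|\nabla S|^2+(c+4nk)\,w^{k-2}|S|^2+8k\,w^{k-1}|S||\nabla S|\\&\le-w^k|\nabla S|^2+(A-1)\,w^{k-2}|S|^2.\end{aligned}$$
The second line uses $8kw^{k-1}|S||\nabla S|\le w^k|\nabla S|^2+16k^2w^{k-2}|S|^2$. Thus $\tilde F=A\tilde w^4u^2+\tilde w^6v^2$ satisfies
$$w^2\,\Box\tilde F\le-w^6v^2+A(A-1)w^4u^2=A^2w^4u^2-Y\qquad\text{at }(x,t).$$
Near $(x,t)$ we have $\tilde F(z,s)\le Y(s)$, with equality at $(x,t)$. Hence $\Delta\tilde F\le0$ and $\partial_s\tilde F=Y'(t)$ there. With $\ell=w(x,t)$ and $Q=u(x,t)$, we obtain $0<\ell^2Y'\le A^2\ell^4Q^2-Y$. In particular,
$$\sqrt Y\le A\ell^2Q,\qquad Y'\le A^2\ell^2Q^2. \tag{2.7}$$

**Step 3. An admissible ball.** Let $b=\ell/(16A)$ and $B=B(x,b,t)$. Since $w$ is $2$-Lipschitz, $w\ge\ell/2$ on $B$, and so $B\subset B(x_0,1,t)$. By (2.4) and (2.7), on $B$ we have
$$u\le4\ell^{-2}\le b^{-2},\qquad v\le8\ell^{-3}\sqrt Y\le\frac{Q}{2b}.$$
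The first bound shows that $B$ is admissible. The second shows that $u\ge Q/2$ on $B$. Therefore $m(t)\ge b^n(Q/2)^p$. Using (2.7), together with $p\ge2$ and $2p-2=n$, we conclude that
$$\frac d{dt}Y^{p/2}\le\frac p2\,(A\ell^2Q)^{p-2}A^2\ell^2Q^2=\frac p2A^p\ell^nQ^p\le Km(t).$$
This is (2.3). ∎

**Proof of the estimate (1.3).** Put $\delta_0=\kappa K^{-1}(\alpha_n/2)^p$. Apply Proposition 2.1 with $r=r_0$, $t_0=t$ and $\tau=\min\{t,r_0^2\}$. An admissible ball has volume at least $\kappa b^n$, so (2.2) holds with $m(s)=\kappa^{-1}J(x_0,r_0,s)$. Then $\Theta\le(\alpha_n/2)^p$, and $|Rm|\le\alpha_n/\tau$ on $B(x_0,\frac12r_0,t)$. ∎

The estimate (1.4) is the same proposition centered at $x$. We only have to check that the balls about $x$ stay inside those about $x_0$.

**Lemma 2.2.** *Suppose that, for $0<s\le t$, we have $r<d_{g(s)}(x_0,\partial M)$ and $|Rm|\le\alpha_n\max\{s^{-1},r^{-2}\}$ on $B(x_0,\frac12r,s)$. Let $d(x_0,x,t)\le\frac18r$ and $0<R\le\frac18\min\{r,\sqrt t\}$. Then, for $s\in[t-R^2,t]$, the ball $B(x,2R,s)$ lies in $B(x_0,\frac12r,s)$, and $|Rm|\le R^{-2}$ on it.*

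*Proof.* For these $s$ we have $|Rm|\le\alpha_nR^{-2}$ on $B(x_0,\frac12r,s)$. Let $L(s)$ be the $g(s)$-length of a minimizing $g(t)$-geodesic from $x_0$ to $x$. As long as $L(s)\le r/2$, this curve lies in $B(x_0,\frac12r,s)$, so $|L'|\le L/(40R^2)$. Going backward from $t$, we get $L\le e^{1/40}r/8<r/4$ on all of $[t-R^2,t]$. Since $2R\le r/4$, the claim follows. ∎

**Proof of the estimate (1.4).** By (1.3), Lemma 2.2 applies with $r=r_0$ and $R=\frac12r(t)$. Hence Proposition 2.1 can be used on $[t-R^2,t]$ with center $x$, radius $R$ and $m(s)=\kappa^{-1}J(x,R,s)$. The inclusion of balls gives $\Theta\le K\delta_0/\kappa<1$. Therefore
$$|Rm|(x,t)\le2R^{-2}\Big(\frac K\kappa\int_{t-R^2}^tJ(x,R,s)\,ds\Big)^{1/p}.$$
This gives (1.4) with $C_0=8\epsilon_1^{-2}(K/\kappa)^{1/p}$, and completes the proof of Theorem A-1. ∎

### 2.2 Type B

We first use Bishop–Gromov comparison to put Proposition 2.1 in terms of $I$.

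**Lemma 2.3.** *There is a constant $K'=K'(n)$ for which the following holds. Let $0<\tau\le r^2/16$. Suppose that, for $t\in[t_0-\tau,t_0]$, we have $r<d_{g(t)}(x_0,\partial M)$ and $Ric\ge-(n-1)r^{-2}g$ on $B(x_0,r,t)$. If $\Theta':=K'\int_{t_0-\tau}^{t_0}I(x_0,r,t)\,dt<1$, then $|Rm|\le2\tau^{-1}\Theta'^{1/p}$ on $B(x_0,\frac18r,t_0)$.*

*Proof.* Let $y\in B(x_0,\frac r4,t)$ and $b<r/4$. Then $B(x_0,\frac r4,t)\subset B(y,\frac r2,t)\subset B(x_0,r,t)$. Volume comparison about $y$ and then about $x_0$ gives
$$V(y,b,t)\ge c_1(b/r)^n\,V(y,\tfrac r2,t)\ge c_1(b/r)^n\,V(x_0,\tfrac r4,t)\ge c_2(b/r)^n\,V(x_0,r,t),$$
where $c_1,c_2>0$ depend only on $n$. So Proposition 2.1 applies with radius $r/4$ and $m=c_2^{-1}I(x_0,r,\cdot)$. Take $K'=K/c_2$. ∎

In particular, suppose that $R<d_{g(s)}(x,\partial M)$ and $|Rm|\le R^{-2}$ on $B(x,R,s)$ for all $s\in[t-R^2,t]$. Then
$$|Rm|(x,t)\le32R^{-2}\Big(K'\int_{t-R^2}^tI(x,R,s)\,ds\Big)^{1/p}. \tag{2.8}$$
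If the quantity in parentheses is less than $1$, this follows from Lemma 2.3 with $\tau=R^2/16$. Otherwise it follows from the assumed curvature bound.

**Proof of the estimate (1.6).** Choose $\delta_0$ with $K'\delta_0<(\alpha_n/4096)^p$. Fix $t\in(0,T)$ and let $\tau=\min\{t,r_0^2/16\}$. Rescale so that $r_0=4$, and translate $[t-\tau,t]$ to $[0,\tau]$. Define $u$ and $w$ as in the proof of Proposition 2.1. It is enough to show that $w^2u<\alpha_n/2$ on $M\times[0,\tau]$.

Suppose not. Let $t_1>0$ be the first time at which $w^2u=\alpha_n/2$ at some point $y$, and put $\ell=w(y,t_1)$. The function $s\mapsto w(y,s)^2$ is Lipschitz. Let $s\in(0,t_1)$ be a time at which it is positive and differentiable, and write $d=d(x_0,y,s)$. The barrier of Step 1, built at $(y,s)$, touches $w$ from below. By (2.5) and $w^2u\le\alpha_n/2$,
$$\partial_s(w^2)=(1-d^2)^2+4s(1-d^2)\int_0^1Ric(\dot\gamma,\dot\gamma)\,d\sigma\le1+\frac{1-d^2}{20}\int_0^1\frac{d\sigma}{(1-\sigma d)^2}\le2.$$

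Let $R=\ell/8$, and note that $R^2<t_1$. For $s\in[t_1-R^2,t_1]$ we now have $w(y,s)\ge\frac34\ell$. Hence $w\ge\ell/2$ on $B(y,R,s)$, so this ball lies in $B(x_0,1,s)$ and $u\le R^{-2}$ on it. By (2.8) and (1.5),
$$\tfrac12\alpha_n\ell^{-2}=u(y,t_1)\le2048\,\ell^{-2}(K'\delta_0)^{1/p}.$$
This contradicts the choice of $\delta_0$. ∎

**Proof of the estimate (1.7).** By (1.6), Lemma 2.2 applies with $r=r_0/4$ and $R=\frac19r(t)$. Now use (2.8). ∎

### 2.3 Type C

**Proof of Theorem C-1.** Put $\delta_0=(\alpha_n/2)^p/K'$. Apply Lemma 2.3 with $r=r_0$, $t_0=t$ and $\tau=\min\{t,r_0^2/16\}$. This gives (1.6). It also gives (1.8), because $r(t)^2\le\tau$. The estimate (1.7) follows from (1.6), Lemma 2.2 and (2.8), as above. ∎

## 3 Convergence

Let $M$ be closed and $T$ finite. This section, and only this section, uses the following two theorems.

- (Perelman [Section 4, P].) The flow is $\kappa$-noncollapsed on the scale $\sqrt T$ for some $\kappa>0$.
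- (Hamilton [Section 14, H1], [Section 8, H3].) If $|Rm|$ is bounded on $M\times[0,T)$, then $g(t)$ converges smoothly to a metric as $t\to T$, and the flow continues past $T$.

### 3.1 Type A

**Proof of Theorem A-2.** Let $r=\sqrt T$ and $m(t)=\kappa^{-1}\int_M|Rm|^p\,dvol_{g(t)}$. Then (2.2) holds for every center $x_0$. Choose $T_0<T$ with $K\int_{T_0}^Tm\,dt<1$, and let $\tau=\min\{r^2,\frac12(T-T_0)\}$. Proposition 2.1 gives $|Rm|\le2/\tau$ on $M\times[T_0+\tau,T)$, so Hamilton's theorem applies. ∎

### 3.2 Type B

**Proof of Theorem B-2.** Let $r=\min\{r_0,\sqrt T\}$. By the preceding proof, it suffices to find an integrable $m$ that satisfies (2.2) for every center.

Let $B=B(y,b,t)$ be admissible, and let $D=diam_{g(t)}M$. If $D<b$, then $B=M$ and $Ric\ge-(n-1)D^{-2}g$ on $M$. Noncollapsing and volume comparison then give $\kappa b^n\le vol(M)\le C(n)D^n$. So in all cases $D\ge\theta b$, with $\theta=\theta(n,\kappa)\in(0,1]$.

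The radius $b'=\theta\mu b$ is therefore allowed in the definition of $h$, and
$$b'^{\,n}\min_B|Rm|^p\le I(y,b',t)\le h(t).$$
Take $m=(\theta\mu)^{-n}h$. ∎

### 3.3 Type C

**Proof of Theorem C-2.** The Ricci bound gives $g(t)\le\Lambda^2g(0)$, where $\Lambda=e^{(n-1)T/r_0^2}$. Cover $M$ by finitely many balls $B(x_i,r_0/\Lambda,0)$. Then the balls $B(x_i,r_0,t)$ cover $M$ at every time, and each has volume at most $\Lambda^nvol_{g(0)}(M)$. Consequently
$$\int_0^T\!\!\int_M|Rm|^p\,dvol\,dt\le\Lambda^nr_0^{-n}\,vol_{g(0)}(M)\sum_i\int_0^TI(x_i,r_0,t)\,dt<\infty,$$
and Theorem A-2 applies. ∎
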